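\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\sigmagen}{\mathbin{\widehat{\otimes}}}
\newcommand{\sm}{\setminus}
\newcommand{\sbq}{\subseteq}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}

\begin{document}
\title{Semipullbacks of labelled Markov processes without separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Two labelled Markov processes (LMP) are \emph{behaviorally equivalent} when
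  they have a common quotient, and \emph{bisimilar} when both are quotients of
  a third process. One passes from the first notion to the second by completing
  a cospan $S_1\to S_0\leftarrow S_2$ to a commutative square, called a
  \emph{semipullback}. Pachl and S\'anchez Terraf proved that this can be done,
  for kernels and for LMP, if the three spaces are separable metric and all the
  measures are Radon.

  We prove that it is enough for $S_0$ to be countably separated and for the
  measures on one side to be perfect; the other side is arbitrary. For kernels,
  we show that both conditions are best possible. It follows that, with
  countably many labels, an LMP with perfect transition measures on any
  measurable space is bisimilar to every LMP behaviorally equivalent to it.

  For processes we go further. Radon LMP with countably many labels have
  semipullbacks over arbitrary metric spaces, although the same statement for
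  kernels is false. Feller LMP over arbitrary Tychonoff spaces, with continuous
  morphisms, have Feller semipullbacks.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Labelled Markov processes model systems that react at random to actions chosen
by their environment. Given a set $L$ of labels, a \emph{labelled Markov process
(LMP)} $\bS=(S,\Sigma,\{\tau_a : a\in L\})$ assigns to each label $a$ and each
point $s$ of the measurable space $(S,\Sigma)$ a subprobability measure
$\tau_a^s$ on $\Sigma$, in such a way that $s\mapsto\tau_a^s(E)$ is measurable
for all $E\in\Sigma$. The \emph{transition measure} $\tau_a^s$ is the law of the
next state when the action $a$ is performed at $s$. We refer to~\cite{DEP} for
background. Processes are compared by means of the following maps.

\begin{defi}
  A \emph{zigzag morphism} from $\bS$ to
  $\bS'=(S',\Sigma',\{\rho_a : a\in L\})$ is a measurable surjection
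  $h\colon S\to S'$ such that the image measure $h_*\tau_a^s$ equals
  $\rho_a^{h(s)}$ for all $a\in L$ and $s\in S$.
\end{defi}

Two processes are \emph{bisimilar} if they are the ends of a span
$\bS_1\leftarrow\mathbf{T}\to\bS_2$ of zigzags, and \emph{behaviorally
equivalent} if they are the ends of a cospan $\bS_1\to\bS_0\leftarrow\bS_2$. We
call $\bS_0$ the \emph{base} of the cospan. The second relation, due to Danos
\emph{et al.}~\cite{coco}, is transitive and contains the first. The usual way
to obtain the opposite inclusion is to find a \emph{semipullback} of the cospan,
that is, a span that forms a commutative square with it.

Edalat~\cite{Edalat} constructed semipullbacks over analytic spaces, allowing
universally measurable kernels, and Doberkat~\cite{Doberkat} did so with Borel
kernels. S\'anchez Terraf~\cite{ST} showed that they need not exist over general
measurable spaces, where the two notions of behavior are different; the
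resulting variety of bisimilarities is charted in~\cite{MST}. The most general
existence theorem we know of is due to Pachl and S\'anchez Terraf~\cite{PST}. It
applies when the three spaces are separable metric and all the measures are
Radon, and hence to separable universally measurable spaces. The later
categorical treatment by Bohinen and Perrone~\cite{BP} yields the related fact
that the Giry functor preserves weak pullbacks of standard Borel spaces.

Here we strengthen the theorem of~\cite{PST} in three directions.
\begin{enumerate}
\item We remove every assumption on the measurable spaces $S_1$ and $S_2$, and
  every assumption on the measures of one of them. The measures of the other
  must be perfect, and the base must be countably separated
  (Theorem~\ref{th:main}). For kernels, each of these two properties is
  characterized by the existence of semipullbacks (Theorem~\ref{th:sharp}).
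  With countably many labels, the condition on the base disappears from the
  application to bisimilarity (Theorem~\ref{th:bisim}).
\item For LMP with countably many labels, the word ``separable'' can be
  deleted: Radon LMP over arbitrary metric spaces form a category with
  semipullbacks (Theorem~\ref{th:metric}). The corresponding statement for
  kernels fails over every metric space of cardinality greater than
  $\cont=2^{\aleph_0}$, so the proof has to use the dynamics of the process.
\item If the kernels and the morphisms are continuous, metrizability can be
  dropped as well, and the semipullback is again continuous
  (Theorem~\ref{th:feller}).
\end{enumerate}

For the first two results we replace the measurable Hahn--Banach argument
of~\cite{PST}, which needs countably generated $\sigma$-algebras, by the
conditionally independent product. This is a classical construction
\cite[\S458]{Fremlin}, also used in~\cite{Edalat,BP}; for the gluing of two
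individual measures on general spaces see~\cite{BPR}. From~\cite{PST} we keep
the use of a theorem of Marczewski and Ryll-Nardzewski to obtain countable
additivity, and the reduction of processes to kernels.

Section~\ref{sec:kernels} states the results on kernels.
Section~\ref{sec:preliminaries} collects facts on perfect measures and proves a
separability lemma for kernels into metric spaces. The main theorem is proved in
Section~\ref{sec:construction}, and Section~\ref{sec:application} contains the
results on LMP. The examples in Section~\ref{sec:counterexamples} show that the
hypotheses are needed.

\section{Perfect kernels}
\label{sec:kernels}

All measures in this paper are finite, and topological spaces are equipped with
their Borel $\sigma$-algebras. A measure is \emph{carried} by a measurable set
if the complement of that set is null. A Borel measure on a Hausdorff space is
\emph{Radon} if the measure of each Borel set is approximated by those of its
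compact subsets.

\begin{defi}
  A measure $m$ on $(S,\Sigma)$ is \emph{perfect} if for every measurable
  $f\colon S\to\real$ there is a Borel set $B\sbq f(S)$ that carries $f_*m$.
  The space $(S,\Sigma)$ is \emph{countably separated} if some countable
  subfamily of $\Sigma$ separates the points of $S$.
\end{defi}

Radon measures are perfect, and so is every measure on the product
$\sigma$-algebra of $\real^I$, for any set $I$. A countably separated space need
not be countably generated.

By a \emph{kernel} from $(X,\Xi)$ to $(S,\Sigma)$ we mean a family
$\mu=(\mu^x)_{x\in X}$ of subprobability measures on $\Sigma$ such that
$x\mapsto\mu^x(E)$ is measurable for all $E\in\Sigma$. We call a kernel or an
LMP \emph{perfect}, or \emph{Radon}, if all of its measures are. As
in~\cite{PST}, a \emph{morphism} $h\colon(S,\Sigma,\mu)\to(S',\Sigma',\nu)$
between kernels from the same $X$ is a measurable surjection with
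$h_*\mu^x=\nu^x$ for all $x$. A semipullback of a cospan
\begin{equation}\label{eq:cospan}
  (S_1,\Sigma_1,\mu_1)\xrightarrow{\ h_1\ }(S_0,\Sigma_0,\mu_0)
  \xleftarrow{\ h_2\ }(S_2,\Sigma_2,\mu_2)
\end{equation}
is a kernel from $X$ together with morphisms $k_1$, $k_2$ to the two ends such
that $h_1k_1=h_2k_2$. The natural candidate for its underlying space is the
\emph{set pullback}
\begin{equation}\label{eq:pullback}
  \begin{split}
    S_3&:=\{(s_1,s_2)\in S_1\times S_2 : h_1(s_1)=h_2(s_2)\},\\
    \Sigma_3&:=\{E\cap S_3 : E\in\Sigma_1\sigmagen\Sigma_2\},
  \end{split}
\end{equation}
where $\Sigma_1\sigmagen\Sigma_2$ is the product $\sigma$-algebra. On $S_3$ we
let $k_1$, $k_2$ be the coordinate maps, which are onto because $h_1$ and $h_2$
are, and we put $k_0:=h_1k_1=h_2k_2$.

Our main theorem is the following.

\begin{thm}\label{th:main}
  Let \eqref{eq:cospan} be a cospan of kernels from any measurable space $X$.
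  Assume that $(S_0,\Sigma_0)$ is countably separated and that, for each
  $x\in X$, at least one of $\mu_1^x$, $\mu_2^x$ is perfect. Then
  $S_3\in\Sigma_1\sigmagen\Sigma_2$, and there is a kernel $\mu_3$ such that
  $(S_3,\Sigma_3,\mu_3)$ with the maps $k_1$, $k_2$ is a semipullback. The
  measure $\mu_3^x$ is perfect whenever both $\mu_1^x$ and $\mu_2^x$ are.
\end{thm}

A separable metric space is countably separated, and its perfect measures are
exactly its Radon measures. Thus Theorem~\ref{th:main} contains the main theorem
of~\cite{PST}. Its two hypotheses are optimal in the following sense, even if
the semipullback is allowed to live on an arbitrary space. We write $\oplus$ for
the disjoint sum of measurable spaces.

\begin{thm}\label{th:sharp}
  \leavevmode
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item A measurable space $S_0$ is countably separated if and only if, for
    every $X$, every cospan of perfect kernels from $X$ with base space $S_0$
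    has a semipullback.
  \item Let $\mu$ be a kernel from $X$ to a measurable space $V$, and let
    $\mu_1$ be the same kernel regarded as a kernel to $[0,1]\oplus V$. Then
    $\mu$ is perfect if and only if every cospan that has $\mu_1$ as one end and
    a countably separated base has a semipullback.
  \end{enumerate}
\end{thm}

The ``only if'' parts follow from Theorem~\ref{th:main}. The converses are
proved in Examples~\ref{ex:base} and~\ref{ex:perfect}.

\section{Preliminaries}
\label{sec:preliminaries}

We use the following standard facts about perfect measures; see
\cite[\S451]{Fremlin} and \cite[\S7.5]{Bogachev}.
\begin{itemize}
\item In the definition, $\real$ may be replaced by any Polish space.
\item The image of a perfect measure under a measurable map is perfect, and so
  is its restriction to a measurable subspace.
\item Radon measures are perfect. Perfect Borel measures on separable metrizable
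  spaces are Radon.
\item A subset of a Polish space is universally measurable if and only if all
  Borel measures on it are perfect.
\end{itemize}
The first assertion of the next lemma goes back to Marczewski and
Ryll-Nardzewski~\cite{MRN}.

\begin{lem}[{\cite[454C and 454A]{Fremlin}}]\label{lem:MRN}
  Let $m_j$ be a measure on $(S_j,\Sigma_j)$ for $j=1,2$. Let $\lambda\geq0$ be
  a finitely additive function on the algebra generated by the measurable
  rectangles of $S_1\times S_2$, with marginals $m_1$ and $m_2$. If one of
  $m_1$, $m_2$ is perfect, then $\lambda$ extends to a measure on
  $\Sigma_1\sigmagen\Sigma_2$. If both are perfect, so is the extension. \qed
\end{lem}

\begin{lem}\label{lem:generate}
  Let $m$ be a perfect measure on $(S,\Sigma)$, and let
  $\{C_n : n\in\N\}\sbq\Sigma$ separate the points of $S$. Then every
  $E\in\Sigma$ differs by an $m$-null set from a member of
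  $\sigma(\{C_n : n\in\N\})$.
\end{lem}

\begin{proof}
  The map $f:=(\chi_{C_n})_n\colon S\to\{0,1\}^\N$ is measurable and injective.
  The restriction of $m$ to $E$ is perfect, so there is a Borel set
  $B\sbq f(E)$ with $m(E\sm f^{-1}(B))=0$. Injectivity gives $f^{-1}(B)\sbq E$.
\end{proof}

The remaining lemmas concern metrizable spaces. Such a space has a
$\sigma$-discrete base \cite[4.4.3]{Engelking}. In particular, it has a base
$\bigcup_n\calU_n$ in which each $\calU_n$ consists of pairwise disjoint
nonempty open sets.

\begin{lem}\label{lem:cardinality}
  A metrizable space is countably separated if and only if its cardinality is at
  most $\cont$.
\end{lem}

\begin{proof}
  A countably separated space injects into $\{0,1\}^\N$. Conversely, if the
  cardinality is at most $\cont$, choose injections $e_n\colon\calU_n\to[0,1]$.
  The open sets $\bigcup\{U\in\calU_n : e_n(U)<q\}$, for $n\in\N$ and $q$
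  rational, separate points.
\end{proof}

A Borel map from a compact metrizable space to a metrizable space has separable
range~\cite{Frolik}. We need a version of this for kernels, and we obtain it by
adapting the classical argument of counting Borel sets.

\begin{lem}\label{lem:separable}
  Let $\kappa$ be a kernel from a compact metrizable space $K$ to a metrizable
  space $S$. If each $\kappa^x$ is carried by a separable closed set, then a
  single separable closed set carries all of them.
\end{lem}

\begin{proof}
  Let $\calU$ be a disjoint family of open subsets of $S$. A separable set meets
  only countably many members of $\calU$, and therefore
  \begin{equation}\label{eq:additive}
    \kappa^x\Bigl(\bigcup\mathcal{V}\Bigr)=\sum_{U\in\mathcal{V}}\kappa^x(U)
    \qquad(x\in K,\ \mathcal{V}\sbq\calU).
  \end{equation}
  Put $D_x:=\{U\in\calU : \kappa^x(U)>0\}$ and $D:=\bigcup_{x\in K}D_x$. We
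  claim that $D$ is countable.

  Each $D_x$ is countable and $|K|\leq\cont$, so there is an injection
  $e\colon D\to[0,1]$. The formula
  $\eta^x(B):=\kappa^x(\bigcup\{U\in D : e(U)\in B\})$ defines a kernel from $K$
  to $[0,1]$, since these unions are open. For every Borel $E\sbq[0,1]^2$, the
  function $(x,r)\mapsto\eta^x(\{r' : (r,r')\in E\})$ is Borel by the
  $\pi$-$\lambda$ theorem. Taking the diagonal for $E$, we see that
  $\{(x,r) : \eta^x(\{r\})>0\}$ is Borel. Its projection to $[0,1]$ is $e(D)$,
  which is thus analytic. Hence, if $D$ is uncountable, then $|D|=\cont$
  \cite[29.1]{Kechris}.

  In that case we can choose recursively, for $\alpha<\cont$, sets
  $U_\alpha\in D\sm\bigcup_{\beta<\alpha}D_{x_\beta}$ and points $x_\alpha$ with
  $U_\alpha\in D_{x_\alpha}$. So $\kappa^{x_\alpha}(U_\alpha)>0$, while
  $\kappa^{x_\alpha}(U_\gamma)=0$ for $\gamma>\alpha$. For $A\sbq\cont$ consider
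  the Borel function
  \[
    f_A(x):=\kappa^x\Bigl(\bigcup_{\gamma\in A}U_\gamma\Bigr).
  \]
  If $A\neq A'$ and $\alpha$ is the least element of their symmetric difference,
  then \eqref{eq:additive} gives
  $|f_A(x_\alpha)-f_{A'}(x_\alpha)|=\kappa^{x_\alpha}(U_\alpha)>0$. We have
  found $2^\cont$ distinct Borel functions on $K$, but there are only $\cont$.
  This proves the claim.

  Apply the claim to each family $\calU_n$ of a base as above. Let $N$ be the
  union of the basic sets that are null for every $\kappa^x$. Only countably
  many basic sets meet the closed set $S\sm N$, so this set is separable.
  Finally, fix $x$ and a separable closed carrier $Y$ of $\kappa^x$. The set
  $N\cap Y$ is Lindel\"of, so it is covered by countably many null sets. Thus
  $\kappa^x(N)=0$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:construction}

Fix measurable surjections $h_j\colon S_j\to S_0$ for $j=1,2$, and let
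$(S_3,\Sigma_3)$ be as in \eqref{eq:pullback}. With a view to
Section~\ref{sec:metric}, we do not yet assume that $S_0$ is countably
separated.

Let $F\in\Sigma_0$ be countably separated as a subspace. A pair $(m_1,m_2)$ of
measures on $\Sigma_1$ and $\Sigma_2$ is \emph{admissible over $F$} if one of
them is perfect, their images $(h_1)_*m_1$ and $(h_2)_*m_2$ are the same measure
$m_0$, and $F$ carries $m_0$. For such a pair and $A\in\Sigma_j$, let
$g_j^A\colon S_0\to[0,1]$ be a Radon--Nikod\'ym derivative of the measure
$C\mapsto m_j(A\cap h_j^{-1}(C))$ with respect to $m_0$.

Choose finite measurable partitions $\calP_n$ of $F$, each refining the previous
one, whose cells together separate the points of $F$. They do not depend on the
measures.

\begin{lem}\label{lem:product}
  If $(m_1,m_2)$ is admissible over $F$, there is a unique measure
  $m_1\odot m_2$ on $\Sigma_3$ such that
  \begin{equation}\label{eq:product}
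    (m_1\odot m_2)\bigl((A\times B)\cap S_3\bigr)=\int g_1^A\,g_2^B\rmd m_0
    \qquad(A\in\Sigma_1,\ B\in\Sigma_2).
  \end{equation}
  Its image under $k_j$ is $m_j$ for $j=0,1,2$, and it is perfect if both $m_1$
  and $m_2$ are.
\end{lem}

\begin{proof}
  The right-hand side of \eqref{eq:product} is non-negative and finitely
  additive in each of $A$ and $B$. It therefore defines a finitely additive
  function $\lambda\geq0$ on the algebra generated by the rectangles. Since
  $g_j^{S_j}=1$ almost everywhere, the marginals of $\lambda$ are $m_1$ and
  $m_2$. By Lemma~\ref{lem:MRN}, $\lambda$ extends to a measure on
  $\Sigma_1\sigmagen\Sigma_2$, which we also denote by $\lambda$.

  For $C\in\Sigma_0$, the derivative associated with $h_j^{-1}(C)$ is $\chi_C$.
  Hence $\lambda(h_1^{-1}(C)\times h_2^{-1}(C))=m_0(C)$, and each of the sets
  \[
    G_n:=\bigcup_{C\in\calP_n}h_1^{-1}(C)\times h_2^{-1}(C)
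  \]
  has measure $m_0(F)=\lambda(S_1\times S_2)$. The cells separate the points of
  $F$, so
  \begin{equation}\label{eq:carrier}
    G:=k_0^{-1}(F)=\bigcap_n G_n\in\Sigma_1\sigmagen\Sigma_2 .
  \end{equation}
  Thus $\lambda$ is carried by the subset $G$ of $S_3$. Let $m_1\odot m_2$ be
  the image, under the inclusion $G\to S_3$, of the restriction of $\lambda$ to
  $G$. It satisfies \eqref{eq:product} and has the required images. If both
  $m_j$ are perfect, it is perfect by Lemma~\ref{lem:MRN}. Uniqueness holds
  because the sets $(A\times B)\cap S_3$ form a $\pi$-system that contains $S_3$
  and generates $\Sigma_3$.
\end{proof}

Note that \eqref{eq:product} does not mention $F$, so $m_1\odot m_2$ does not
depend on it.

\begin{lem}\label{lem:measurable}
  For $j=1,2$, let $\mu_j$ be a kernel from $X$ to $S_j$. If all the pairs
  $(\mu_1^x,\mu_2^x)$ are admissible over the same $F$, then
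  $x\mapsto\mu_1^x\odot\mu_2^x$ is a kernel from $X$ to $(S_3,\Sigma_3)$.
\end{lem}

\begin{proof}
  Consider first one admissible pair $(m_1,m_2)$. The measure $m_0$ is the image
  of a perfect measure, so its restriction to $F$ is perfect. By
  Lemma~\ref{lem:generate}, each $g_j^A$ agrees almost everywhere on $F$ with a
  $\sigma(\bigcup_n\calP_n)$-measurable function. By the martingale convergence
  theorem, $g_j^A$ is then the almost everywhere limit of its averages over the
  cells of $\calP_n$. The average over a non-null cell $C$ is
  $m_j(A\cap h_j^{-1}(C))/m_0(C)$, which lies in $[0,1]$. Dominated convergence
  now gives
  \[
    (m_1\odot m_2)\bigl((A\times B)\cap S_3\bigr)
    =\lim_n\sum_{C\in\calP_n}
    \frac{m_1(A\cap h_1^{-1}(C))\;m_2(B\cap h_2^{-1}(C))}{m_1(h_1^{-1}(C))},
  \]
  where $0/0$ is read as $0$. (This use of partitions is Doob's device for
  making densities depend measurably on a parameter.)

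  For $m_j=\mu_j^x$, the right-hand side is a measurable function of $x$. By the
  $\pi$-$\lambda$ theorem, $x\mapsto(\mu_1^x\odot\mu_2^x)(E)$ is measurable for
  every $E\in\Sigma_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  All the pairs $(\mu_1^x,\mu_2^x)$ are admissible over $F=S_0$. Put
  $\mu_3^x:=\mu_1^x\odot\mu_2^x$ and apply Lemmas~\ref{lem:product}
  and~\ref{lem:measurable}. The set $S_3$ is measurable by \eqref{eq:carrier}.
\end{proof}

\section{Applications to bisimulation}
\label{sec:application}

Throughout this section,
\begin{equation}\label{eq:lmp-cospan}
  \bS_1\xrightarrow{\ h_1\ }\bS_0\xleftarrow{\ h_2\ }\bS_2,
  \qquad \bS_j=(S_j,\Sigma_j,\{\tau_{ja} : a\in L\}),
\end{equation}
is a cospan of zigzags. For $a\in L$ and $x\in S_3$, the measures
$\tau_{1a}^{k_1(x)}$ and $\tau_{2a}^{k_2(x)}$ have the same image
$\tau_{0a}^{k_0(x)}$ on $S_0$. Whenever they form an admissible pair over some
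$F$, we put
\begin{equation}\label{eq:tau3}
  \tau_{3a}^x:=\tau_{1a}^{k_1(x)}\odot\tau_{2a}^{k_2(x)},
  \qquad\text{so that}\qquad
  (k_j)_*\tau_{3a}^x=\tau_{ja}^{k_j(x)}\quad(j=0,1,2).
\end{equation}
The label set $L$ is arbitrary unless we say otherwise.

\subsection{Labelled Markov processes with perfect measures}

\begin{thm}\label{th:lmp}
  If $S_0$ is countably separated and $\bS_1$ is perfect, then
  \eqref{eq:lmp-cospan} has a semipullback with state space $(S_3,\Sigma_3)$,
  which is perfect if $\bS_2$ is. In particular, the category of perfect LMP
  over countably separated spaces has semipullbacks.
\end{thm}

\begin{proof}
  For each $a$, apply Lemma~\ref{lem:measurable} with $X=(S_3,\Sigma_3)$,
  $F=S_0$ and $\mu_j^x=\tau_{ja}^{k_j(x)}$. It shows that \eqref{eq:tau3}
  defines an LMP, for which $k_1$ and $k_2$ are zigzags. Perfectness comes from
  Lemma~\ref{lem:product}. If $S_1$ and $S_2$ are countably separated, so is
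  $S_3$.
\end{proof}

To apply this to an arbitrary base we use the quotient by event bisimilarity,
from~\cite{coco}. Let $\bS$ be an LMP with $L$ countable. A sub-$\sigma$-algebra
$\Lambda\sbq\Sigma$ is \emph{stable} if $s\mapsto\tau_a^s(A)$ is
$\Lambda$-measurable for all $a\in L$ and $A\in\Lambda$. Let $\mathcal{A}$ be
the smallest algebra of subsets of $S$ closed under the operations
$A\mapsto\{s : \tau_a^s(A)>r\}$, for $a\in L$ and $r$ rational. It is countable,
and $\sigma(\mathcal{A})$ is the smallest stable $\sigma$-algebra, by the
$\pi$-$\lambda$ theorem. Put
\[
  q:=(\chi_A)_{A\in\mathcal{A}}\colon S\to q(S)\sbq\{0,1\}^{\mathcal{A}}.
\]
For each Borel subset $B$ of $q(S)$, the function $s\mapsto\tau_a^s(q^{-1}(B))$
is $\sigma(\mathcal{A})$-measurable, so it is a Borel function of $q(s)$. These
functions make the countably separated space $q(S)$ into an LMP, and $q$ into a
zigzag.

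\begin{thm}\label{th:bisim}
  Let $L$ be countable. A perfect LMP over any measurable space is bisimilar to
  every LMP behaviorally equivalent to it. If both are perfect, the span can be
  chosen perfect. Consequently, bisimilarity is an equivalence relation on the
  class of perfect LMP, which includes all Radon LMP over Hausdorff spaces.
\end{thm}

\begin{proof}
  Compose both arrows of a cospan with the zigzag $q$ of its base, and apply
  Theorem~\ref{th:lmp}. The last assertion follows because behavioral
  equivalence is an equivalence relation that contains bisimilarity.
\end{proof}

There is a corresponding result for the states of one process. An equivalence
relation $R$ on $S$ is a \emph{state bisimulation} if $\tau_a^s(C)=\tau_a^t(C)$
whenever $s\mathrel{R}t$, $a\in L$, and $C\in\Sigma$ is a union of $R$-classes.
By~\cite{coco}, $q(s)=q(t)$ if and only if $s$ and $t$ satisfy the same formulas
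of the modal logic
$\top\mid\varphi\wedge\psi\mid\langle a\rangle_{>r}\,\varphi$. The next
corollary thus extends the logical characterization of~\cite{DEP} from analytic
spaces to all perfect LMP.

\begin{cor}
  In a perfect LMP with $L$ countable, two states $s$ and $t$ are related by a
  state bisimulation if and only if $q(s)=q(t)$.
\end{cor}

\begin{proof}
  The measurable unions of classes of a state bisimulation form a stable
  $\sigma$-algebra, which must contain $\mathcal{A}$. This gives one
  implication. For the other, apply Theorem~\ref{th:lmp} with $h_1=h_2=q$, so
  that $S_3=\{(s,t) : q(s)=q(t)\}$. If $C\in\Sigma$ is a union of classes of
  this relation, then $k_1^{-1}(C)=k_2^{-1}(C)$. By \eqref{eq:tau3},
  $\tau_a^s(C)=\tau_a^t(C)$ for all $(s,t)\in S_3$.
\end{proof}

\subsection{Labelled Markov processes over arbitrary metric spaces}
\label{sec:metric}

By Lemma~\ref{lem:cardinality} and Example~\ref{ex:base}, Radon kernels fail to
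have semipullbacks over every metric base of cardinality greater than $\cont$.
Processes behave better for two reasons. Their parameter space is $S_3$ itself,
whose $\sigma$-algebra we are free to enlarge. Also, along a given sequence of
actions, a Radon process explores only a separable part of its space.

\begin{thm}\label{th:metric}
  \leavevmode
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item Let $\bS_0$ be a Radon LMP over a metrizable space, let $\bS_1$ be
    perfect, and let $\bS_2$ be arbitrary. Then \eqref{eq:lmp-cospan} has a
    semipullback whose state space is $S_3$ with a $\sigma$-algebra containing
    $\Sigma_3$.
  \item If $L$ is countable, the category of Radon LMP over metrizable spaces,
    with Borel zigzags, has semipullbacks. The state space of the semipullback
    can be taken to be $S_3$ with a metrizable topology that refines the product
    topology.
  \end{enumerate}
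\end{thm}

For a measure $m$ and a kernel $\kappa$, write $m\kappa$ for the measure
$\int\kappa^t\rmd m(t)$. In any LMP, define kernels $\tau_w$ for finite words
$w$ over $L$ as follows: $\tau_w^s$ is the point mass $\delta_s$ if $w$ is empty,
and $\tau_{aw}^s:=\tau_a^s\tau_w$. We make no claim that these measures are
Radon; the following weaker property is enough.

\begin{lem}\label{lem:words}
  In a Radon LMP over a metrizable space, every $\tau_w^s$ is carried by a
  separable closed set.
\end{lem}

\begin{proof}
  We use induction on the length of the word; the empty word is trivial. The
  measure $\tau_a^s$ is carried by a countable union of compact sets $K_n$. By
  the induction hypothesis and Lemma~\ref{lem:separable}, for each $n$ there is
  a separable closed set $F_n$ that carries $\tau_w^t$ for all $t\in K_n$. The
  closure of $\bigcup_nF_n$ carries $\tau_{aw}^s$.
\end{proof}

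A separable closed set is countably separated. Hence, in both parts of
Theorem~\ref{th:metric}, \eqref{eq:tau3} defines a measure $\tau_{3a}^x$ on
$\Sigma_3$ for all $a$ and $x$. What has to be arranged is measurability in $x$.

\begin{proof}[Proof of Theorem~\ref{th:metric}\textup{(a)}]
  Call a measure $\nu$ on $S_0$ \emph{tame} if $\nu\tau_{0w}$ is carried by a
  separable closed set for every word $w$. If $\nu$ is tame, so is
  $\nu\tau_{0a}$. Let $\mathcal{M}$ be the set of measures $m$ on $\Sigma_3$
  such that $(k_0)_*m$ is tame. Let $\Sigma_3^*$ be the $\sigma$-algebra of
  those subsets of $S_3$ that are measurable for the completion of every
  $m\in\mathcal{M}$. By \eqref{eq:tau3} and Lemma~\ref{lem:words}, each
  $\tau_{3a}^x$ belongs to $\mathcal{M}$, so it extends by completion to
  $\Sigma_3^*$.

  Fix $a\in L$, $E\in\Sigma_3^*$ and $m\in\mathcal{M}$, and put
  $\nu:=(k_0)_*m$. Let $F$ be a separable closed set that carries
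  $\nu\tau_{0a}$. The set
  \[
    X:=\{x\in S_3 : \tau_{0a}^{k_0(x)}(S_0\sm F)=0\}
  \]
  belongs to $\Sigma_3$ and carries $m$. By Lemma~\ref{lem:measurable},
  $\tau_{3a}$ is a kernel from $X$, with the trace of $\Sigma_3$, to
  $(S_3,\Sigma_3)$. So $m':=\int_X\tau_{3a}^x\rmd m(x)$ is a measure on
  $\Sigma_3$. Since $(k_0)_*m'=\nu\tau_{0a}$, we have $m'\in\mathcal{M}$.
  Therefore there are $E',E''\in\Sigma_3$ with $E'\sbq E\sbq E''$ and
  $m'(E''\sm E')=0$. It follows that $\tau_{3a}^x(E)=\tau_{3a}^x(E')$ for
  $m$-almost every $x\in X$. Thus $x\mapsto\tau_{3a}^x(E)$ is measurable for the
  completion of $m$.

  As $m\in\mathcal{M}$ was arbitrary, this function is $\Sigma_3^*$-measurable.
  Hence $(S_3,\Sigma_3^*,\{\tau_{3a} : a\in L\})$ is an LMP, and it is a
  semipullback by \eqref{eq:tau3}.
\end{proof}

For part (b) we iterate a Kantorovich-type lifting of pseudometrics, as is done
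for behavioral distances in~\cite{DGJP}.

\begin{proof}[Proof of Theorem~\ref{th:metric}\textup{(b)}]
  Now all three processes are Radon over metrizable spaces, so every
  $\tau_{3a}^x$ is perfect.

  \emph{Step 1: small sets.} Call $Y\in\Sigma_3$ \emph{small} if $k_j(Y)$ is
  separable for $j=0,1,2$, and $Y$ carries $\tau_{3a}^x$ for all $x\in Y$ and
  $a\in L$. We give $Y$ the trace of $\Sigma_3$. Then each $\tau_{3a}$ is a
  kernel from $Y$ to $Y$, by Lemma~\ref{lem:measurable} with $F$ the closure of
  $k_0(Y)$.

  Every $x\in S_3$ lies in a small set. Indeed, there are only countably many
  words, so Lemma~\ref{lem:words} gives, for $j=0,1,2$, a separable closed set
  $F_j\sbq S_j$ that carries $\tau_{jw}^{k_j(x)}$ for all $w$. The set
  \[
    Y_j:=\{s\in S_j : \tau_{jw}^s(S_j\sm F_j)=0\text{ for every word }w\}
  \]
  is Borel and contains $k_j(x)$. The empty word shows that $Y_j\sbq F_j$. If
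  $s\in Y_j$, the condition for the word $aw$ says that
  $\tau_{jw}^t(S_j\sm F_j)=0$ for $\tau_{ja}^s$-almost every $t$. So $Y_j$
  carries $\tau_{ja}^s$. By \eqref{eq:tau3}, $\bigcap_{j=0}^2k_j^{-1}(Y_j)$ is a
  small set containing $x$.

  Let $\Sigma^\sharp\supseteq\Sigma_3$ be the $\sigma$-algebra of all
  $E\sbq S_3$ such that $E\cap Y\in\Sigma_3$ for every small $Y$. Extend
  $\tau_{3a}^x$ to $\Sigma^\sharp$ by $\tau_{3a}^x(E):=\tau_{3a}^x(E\cap Y)$,
  where $Y$ is a small set containing $x$. The choice of $Y$ is immaterial,
  since all such sets carry $\tau_{3a}^x$.

  \emph{Step 2: good pseudometrics.} Call a pseudometric $d\leq1$ on $S_3$
  \emph{good} if, for every small $Y$, the space $(Y,d)$ is separable and
  $d(\cdot,y)$ is measurable on $Y$ for each $y\in Y$. In that case the
  $d$-topology of $Y$ has a countable base of measurable sets. Hence
  $d$-continuous real functions on $S_3$ are $\Sigma^\sharp$-measurable. The
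  maximum of two good pseudometrics is good. If we fix compatible metrics
  bounded by $1$ on $S_1$ and $S_2$, the maximum of the two coordinate distances
  is a good metric $d_0$.

  For a good $d$, let $\mathcal{L}_d$ be the set of functions
  $f\colon S_3\to[0,1]$ that are $1$-Lipschitz for $d$. For $a\in L$ put
  \[
    d^a(x,y):=\sup_{f\in\mathcal{L}_d}
    \Bigl|\int f\rmd\tau_{3a}^x-\int f\rmd\tau_{3a}^y\Bigr|.
  \]
  We claim that $d^a$ is good. Let $Y$ be small, and let $Q$ be a countable
  $d$-dense subset of $Y$. Since $[0,1]^Q$ is separable and metrizable, there is
  a countable subfamily of $\mathcal{L}_d$ such that every $f\in\mathcal{L}_d$
  is the pointwise limit on $Q$ of a sequence from that subfamily. By the
  Lipschitz condition, the convergence holds on all of $Y$. By dominated
  convergence, for $x,y\in Y$ the supremum may be taken over this subfamily. So
  $d^a(\cdot,y)$ is measurable on $Y$.

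  Next, the same supremum defines a pseudometric on the set of all
  subprobability measures on $Y$. Given $\varepsilon>0$, partition $Y$ into
  countably many measurable sets, each lying within distance $\varepsilon$ of a
  point of $Q$. Moving the mass of each set to the corresponding point displaces
  a measure by at most $\varepsilon$. After truncating and rounding down the
  masses, we see that the finitely supported measures on $Q$ with rational
  masses are dense. This pseudometric space of measures is thus separable, and
  therefore so is $(Y,d^a)$. The claim is proved.

  \emph{Step 3: the topology.} Let $\calD=\{d_0,d_1,\dots\}$ be the smallest
  family that contains $d_0$ and is closed under binary maxima and the
  operations $d\mapsto d^a$. It is countable and consists of good pseudometrics.
  Give $S_3$ the topology generated by $\calD$. This topology is metrizable and
  refines the product topology, so its Borel $\sigma$-algebra contains
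  $\Sigma_3$. On each small $Y$ it has a countable base of measurable sets.
  Consequently, all Borel sets belong to $\Sigma^\sharp$, and each small $Y$ is
  a separable Borel subspace whose Borel $\sigma$-algebra is the trace of
  $\Sigma_3$. For $x\in Y$, the restriction of $\tau_{3a}^x$ to $Y$ is perfect,
  hence Radon. So $\tau_{3a}^x$ is a Radon measure on $S_3$.

  It remains to show that $x\mapsto\tau_{3a}^x(E)$ is Borel for every Borel set
  $E$. By the $\pi$-$\lambda$ theorem we may assume that $E$ is open. The case
  $E=S_3$ follows from \eqref{eq:tau3}. Otherwise, for $n\geq1$ put
  $e_n:=\max(d_0,\dots,d_n)\in\calD$ and
  \[
    f_n(x):=\min\{1,\;n\,e_n(x,S_3\sm E)\}.
  \]
  The functions $f_n$ increase to $\chi_E$, and $f_n/n\in\mathcal{L}_{e_n}$.
  Thus $x\mapsto\int f_n\rmd\tau_{3a}^x$ is Lipschitz for $e_n^a\in\calD$, and
  so it is continuous. The limit $x\mapsto\tau_{3a}^x(E)$ is therefore Borel. We
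  have obtained a Radon LMP over $S_3$, and \eqref{eq:tau3} shows that it is a
  semipullback.
\end{proof}

We do not know whether (b) holds for uncountable $L$. In that case (a) still
provides a semipullback, but its $\sigma$-algebra is not known to come from a
metric.

\subsection{Feller labelled Markov processes}

Beyond metrizable spaces, Borel zigzags between Radon LMP need not have
semipullbacks (Example~\ref{ex:split}). Continuity repairs this. Call a Radon
LMP over a Tychonoff space \emph{Feller} if $s\mapsto\int f\rmd\tau_a^s$ is
continuous for every label $a$ and every bounded continuous $f$. Over compact
spaces and with one label, these are the Markov processes of~\cite{FMM}.

For any family of Radon measures $\tau_a^s$ on a Tychonoff space $S$, this
continuity condition is equivalent to the following:
\begin{equation}\label{eq:lsc}
  \begin{gathered}
    s\mapsto\tau_a^s(S)\text{ is continuous, and}\\
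    s\mapsto\tau_a^s(U)\text{ is lower semicontinuous for every open }U.
  \end{gathered}
\end{equation}
Indeed, $\tau_a^s(U)$ is the supremum of the integrals of the continuous
functions between $0$ and $\chi_U$. Conversely, for continuous $f$ with values
in $[0,1]$, the sums $\frac1n\sum_{i=1}^n\tau_a^s(\{f>i/n\})$ converge to
$\int f\rmd\tau_a^s$ uniformly in $s$. So under \eqref{eq:lsc} the integrals of
$f$ and $1-f$ are lower semicontinuous and have a continuous sum. In particular,
the continuity condition implies the measurability required of an LMP.

\begin{thm}\label{th:feller}
  The category of Feller LMP over Tychonoff spaces, with continuous zigzags, has
  semipullbacks. If the spaces of the cospan are compact, the semipullback can
  be chosen compact.
\end{thm}

Instead of selecting couplings, we record them in the states. This leads to an
inverse limit of the kind used to construct terminal coalgebras~\cite{Barr}. For
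a compact Hausdorff space $Z$, let $M(Z)$ be the compact space of Radon
subprobability measures on $Z$ with the weak$^*$ topology. Recall that a
continuous surjection $u\colon Z'\to Z$ of compact Hausdorff spaces induces a
continuous surjection $u_*\colon M(Z')\to M(Z)$, by the Hahn--Banach and Riesz
theorems.

\begin{proof}
  Assume first that the spaces $S_j$ are compact. Then $S_3$ is compact in the
  product topology.

  \emph{Step 1: couplings.} We recall why any $m_1\in M(S_1)$ and
  $m_2\in M(S_2)$ with the same image $m_0$ on $S_0$ are the marginals of a
  member of $M(S_3)$. For a finite Borel partition $\calP$ of $S_0$ and
  $f\in C(S_1\times S_2)$, put
  \[
    \lambda_\calP(f):=\sum_{C\in\calP,\ m_0(C)>0}\frac1{m_0(C)}
    \int_{h_1^{-1}(C)}\int_{h_2^{-1}(C)}f\rmd m_2\rmd m_1 .
  \]
  This defines a member of $M(S_1\times S_2)$ with marginals $m_1$ and $m_2$.
  Let $\lambda$ be a cluster point of this net, directed by refinement; it has
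  the same marginals. If $(s_1,s_2)\notin S_3$, choose continuous
  $g_1,g_2\geq0$ on $S_0$ with $g_1g_2=0$ and $g_j(h_j(s_j))>0$. The function
  $f(t_1,t_2):=g_1(h_1(t_1))\,g_2(h_2(t_2))$ satisfies $\lambda_\calP(f)=0$
  whenever $\calP$ refines $\{\{g_1>0\},\{g_1=0\}\}$. Hence $\lambda(f)=0$, and
  $(s_1,s_2)$ is outside the support of $\lambda$. So $S_3$ carries $\lambda$.

  \emph{Step 2: the inverse limit.} By a \emph{space over $S_3$} we mean a
  compact Hausdorff space $Z$ with a continuous map $p\colon Z\to S_3$. For such
  a space, let
  \[
    \Phi(Z):=\bigl\{(x,(m_a)_a)\in S_3\times M(Z)^L :
    (k_jp)_*m_a=\tau_{ja}^{k_j(x)}\text{ for }a\in L,\ j=1,2\bigr\}.
  \]
  By the Feller property this set is closed, so with the first coordinate map it
  is again a space over $S_3$. Let $u\colon Z'\to Z$ be a continuous surjection
  that commutes with the maps to $S_3$. Then
  $\Phi(u)(x,(m_a)_a):=(x,(u_*m_a)_a)$ defines a continuous map
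  $\Phi(Z')\to\Phi(Z)$ that commutes with the maps to $S_3$. It is onto because
  $u_*$ is.

  Put $Z_0:=S_3$, with the identity map, and $Z_{n+1}:=\Phi(Z_n)$. The first
  coordinate map $u_0\colon Z_1\to Z_0$ is onto by Step~1. Hence so are the maps
  $u_{n+1}:=\Phi(u_n)\colon Z_{n+2}\to Z_{n+1}$. The inverse limit $T$ of this
  sequence is compact, and its projections $p_n\colon T\to Z_n$ are onto.

  For $t\in T$ write $p_{n+1}(t)=(p_0(t),(m_{a,n}^t)_a)$. The measures
  $m_{a,n}^t\in M(Z_n)$ depend continuously on $t$, and
  $(u_n)_*m_{a,n+1}^t=m_{a,n}^t$. The functions $f\circ p_n$, for $n\in\N$ and
  $f\in C(Z_n)$, form a uniformly dense subspace of $C(T)$ by the
  Stone--Weierstrass theorem. It follows that there is a unique
  $\rho_a^t\in M(T)$ with $(p_n)_*\rho_a^t=m_{a,n}^t$ for all $n$, and that
  $t\mapsto\rho_a^t$ is continuous. Moreover,
  \[
    (k_jp_0)_*\rho_a^t=(k_j)_*m_{a,0}^t=\tau_{ja}^{k_jp_0(t)}\qquad(j=1,2).
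  \]
  So $T$, with the kernels $\rho_a$ and the maps $k_jp_0$, is a compact Feller
  semipullback. Note that $p_0$ maps $T$ onto the whole set pullback.

  \emph{Step 3: Tychonoff spaces.} In the general case, regard
  $s\mapsto\tau_{ja}^s$ as a continuous map $S_j\to M(\beta S_j)$, and extend it
  to the \v{C}ech--Stone compactification $\beta S_j$. This makes $\beta S_j$ a
  Feller LMP. The extensions $\beta h_j$ are onto, having closed dense range,
  and they are zigzags by continuity and density. Step~2 gives a compact Feller
  LMP on a space $T$, with kernels $\rho_a$, and continuous zigzags
  $l_j\colon T\to\beta S_j$ such that $(l_1,l_2)$ maps $T$ onto the set pullback
  of $\beta h_1$ and $\beta h_2$.

  Let $T':=l_1^{-1}(S_1)\cap l_2^{-1}(S_2)$. Then $(l_1,l_2)$ maps $T'$ onto
  $S_3$, so $l_j(T')=S_j$. For $t\in T'$, the measure $\tau_{ja}^{l_j(t)}$ is
  carried by a $\sigma$-compact set $C_j\sbq S_j$. Hence $\rho_a^t$ is carried
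  by the $\sigma$-compact subset $l_1^{-1}(C_1)\cap l_2^{-1}(C_2)$ of $T'$. It
  therefore induces a Radon measure on $T'$, which gives $E\cap T'$ the mass
  $\rho_a^t(E)$ for each Borel $E\sbq T$. These measures inherit \eqref{eq:lsc},
  and their images under $l_j$ are the measures $\tau_{ja}^{l_j(t)}$. Thus $T'$
  is a Feller semipullback.
\end{proof}

\section{Counterexamples}
\label{sec:counterexamples}

In this section $k_1$ and $k_2$ denote the maps of a hypothetical semipullback,
on an arbitrary measurable space, and $\rho$ denotes its kernel. The first
example completes the proof of Theorem~\ref{th:sharp}(a). It rests on the
familiar obstruction to the measurability of the diagonal.

\begin{exa}\label{ex:base}
  Suppose that $(S_0,\Sigma_0)$ is not countably separated.

  If $\Sigma_0$ fails to separate two points $s\neq t$, let $X$ be a singleton.
  Let $S_1=S_2$ be the set $S_0$ with its full power set, let $h_j$ be the
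  identity, and take $\mu_1=\delta_s$ and $\mu_2=\delta_t$. These agree on
  $\Sigma_0$. A semipullback would have $k_1=k_2$, and hence $\mu_1=\mu_2$,
  which is false.

  Assume now that $\Sigma_0$ separates points. Let
  \[
    X:=\{(s,t,u,v)\in S_0^4 : (u,v)=(s,t)\text{ or }(u,v)=(t,s)\},
  \]
  with the trace of the product $\sigma$-algebra. Let
  $S_1=S_2:=S_0\times\{0,1\}$, let $h_j$ be the projection, and for
  $x=(s,t,u,v)$ put
  \[
    \mu_0^x:=\tfrac12(\delta_s+\delta_t),\qquad
    \mu_1^x:=\tfrac12(\delta_{(s,0)}+\delta_{(t,1)}),\qquad
    \mu_2^x:=\tfrac12(\delta_{(u,0)}+\delta_{(v,1)}).
  \]
  This is a cospan of perfect kernels. Suppose that it has a semipullback, and
  let $\varphi(x)$ be the $\rho^x$-measure of the set where $k_1$ and $k_2$ have
  the same second coordinate. Write $k_0=h_1k_1=h_2k_2$.

  Let $s\neq t$, and take $C\in\Sigma_0$ with $s\in C$ and $t\notin C$. For
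  $x=(s,t,s,t)$, almost surely each of $k_1$, $k_2$ has second coordinate $0$
  exactly when $k_0\in C$. For $x=(s,t,t,s)$ the same is true of $k_1$, while
  $k_2$ has second coordinate $0$ exactly when $k_0\notin C$. Thus
  \[
    \varphi(s,t,s,t)=1\quad\text{and}\quad\varphi(s,t,t,s)=0
    \qquad\text{whenever }s\neq t.
  \]
  On the other hand, $\varphi$ is measurable. So it is measurable for the
  $\sigma$-algebra generated by the coordinate preimages of some countable
  subfamily of $\Sigma_0$. There are $s\neq t$ that this subfamily does not
  separate, and then $\varphi(s,t,s,t)=\varphi(s,t,t,s)$, a contradiction.

  If $S_0$ is a metric space with more than $\cont$ points, this is a cospan of
  Radon kernels to metric spaces, with continuous morphisms.
\end{exa}

The next example completes the proof of Theorem~\ref{th:sharp}(b). It adapts the
idea, used in~\cite{ST}, of extending a measure to a non-measurable set.

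\begin{exa}\label{ex:perfect}
  Let $\mu$ be a kernel from $X$ to $V$, and suppose that $m:=\mu^{x_0}$ is not
  perfect. Choose a measurable $f\colon V\to(0,1)$ such that no Borel subset of
  $f(V)$ carries $\nu:=f_*m$. Then $W:=(0,1)\sm f(V)$ has positive outer measure
  for $\nu$. Let $H\supseteq W$ be a Borel set whose measure is this outer
  measure. Put
  \[
    S_0:=[0,1],\qquad S_1:=[0,1]\oplus V,\qquad S_2:=[0,1]\oplus W.
  \]
  Let $h_1$ and $h_2$ be the identity on the first summand. On the second
  summand, let $h_1$ be $f$ and let $h_2$ be the inclusion. Every Borel subset
  of $H\sm W$ is null, so
  \[
    m'\bigl(B\oplus(B'\cap W)\bigr):=\nu(B\sm H)+\nu(B'\cap H)
    \qquad(B,B'\sbq[0,1]\text{ Borel})
  \]
  is a well-defined measure on $S_2$. It satisfies $(h_2)_*m'=\nu$ and
  $m'(W)>0$.

  Let $\mu_1$ be $\mu$ placed on the summand $V$, and let
  $\mu_0^x:=f_*\mu^x$. The set $X_0:=\{x : \mu_0^x=\nu\}$ is measurable, since
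  equality can be tested on intervals with rational endpoints. Let $\mu_2^x$ be
  $m'$ for $x\in X_0$, and $\mu_0^x$ placed on the summand $[0,1]$ otherwise. We
  obtain a cospan with base $[0,1]$. In a semipullback, $k_1^{-1}(V)$ would
  carry $\rho^{x_0}$ and $k_2^{-1}(W)$ would have positive measure. But these
  sets are disjoint, because $h_1(V)\cap h_2(W)=\emptyset$.
\end{exa}

The same construction determines the state spaces to which
Theorem~\ref{th:bisim} applies regardless of the transitions.

\begin{cor}
  Let $L$ be countable and nonempty. For a measurable space $V$, the following
  are equivalent:
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item every probability measure on $V$ is perfect;
  \item every LMP over $[0,1]\oplus V$ is bisimilar to each LMP behaviorally
    equivalent to it.
  \end{enumerate}
  For a subset $V$ of a Polish space, they hold if and only if $V$ is
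  universally measurable.
\end{cor}

\begin{proof}
  Under (i), all measures on $[0,1]\oplus V$ are perfect, and
  Theorem~\ref{th:bisim} gives (ii).

  If (i) fails, take a non-perfect probability measure $m$ on $V$ and use the
  notation of Example~\ref{ex:perfect}, with $h_0$ the identity of $S_0$. Below,
  $0$ and $1$ are the endpoints of the summand $[0,1]$. For every label $a$ put
  \[
    \tau_{0a}^1:=\nu,\qquad\tau_{1a}^1:=m,\qquad\tau_{2a}^1:=m',\qquad
    \tau_{ja}^s:=h_j(s)\,\delta_0\quad\text{for }s\neq1.
  \]
  Since $h_j(s)=1$ only for $s=1$, the maps $h_1$ and $h_2$ are zigzags. So
  $\bS_1$ and $\bS_2$ are behaviorally equivalent. The total mass of
  $\tau_{ja}^s$ is $h_j(s)$, and zigzags preserve total mass. Hence any span
  $k_1$, $k_2$ between $\bS_1$ and $\bS_2$ satisfies $h_1k_1=h_2k_2$. Choose a
  state $t$ with $k_1(t)=1$. Then $k_2(t)=1$, so $\rho_a^t$ has images $m$ and
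  $m'$. This is impossible, as in Example~\ref{ex:perfect}.
\end{proof}

Our last example shows that the base in Theorem~\ref{th:metric} cannot be an
arbitrary compact Hausdorff space, and that the zigzags in
Theorem~\ref{th:feller} cannot be merely Borel.

\begin{exa}\label{ex:split}
  Let $S_1=S_2:=[0,1]\times\{0,1\}$ with the Euclidean topology. Let $m_1$ and
  $m_2$ be Lebesgue measure on $[0,1]\times\{0\}$ and on $[0,1]\times\{1\}$,
  respectively. Let $S_0$ be the split interval, that is, the same set with the
  topology of the lexicographic order. It is compact, Hausdorff and hereditarily
  Lindel\"of \cite[419L]{Fremlin}.

  Each open subset of $S_0$ is a countable union of order intervals. Hence each
  Borel subset of $S_0$ differs by a countable set from $B\times\{0,1\}$, for
  some Borel $B\sbq[0,1]$. It follows that the identity maps $S_j\to S_0$ are
  Borel, and that $m_1$ and $m_2$ have the same image $m_0$. The measure $m_0$
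  is Radon, because $K\times\{0,1\}$ is compact in $S_0$ for every compact
  $K\sbq[0,1]$.

  The constant kernels $\tau_{ja}^s:=m_j$ now give a cospan of compact Feller
  LMP with Borel zigzags. A semipullback would have $k_1=k_2$, and hence
  $m_1=m_2$, which is false.
\end{exa}

\begin{thebibliography}{DGJP04}

\bibitem[Bar93]{Barr}
M.~Barr.
Terminal coalgebras in well-founded set theory.
\emph{Theoret. Comput. Sci.}, 114:299--315, 1993.

\bibitem[BPR15]{BPR}
P.~Berti, L.~Pratelli, and P.~Rigo.
Gluing lemmas and Skorohod representations.
\emph{Electron. Commun. Probab.}, 20:1--11, 2015.

\bibitem[Bog07]{Bogachev}
V.~I. Bogachev.
\emph{Measure Theory}, volume~II.
Springer, 2007.

\bibitem[BP25]{BP}
M.~Bohinen and P.~Perrone.
Categorical algebra of conditional probability.
arXiv:2502.14941, 2025.

\bibitem[DDLP06]{coco}
V.~Danos, J.~Desharnais, F.~Laviolette, and P.~Panangaden.
Bisimulation and cocongruence for probabilistic systems.
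\emph{Inform. and Comput.}, 204:503--523, 2006.

\bibitem[DEP02]{DEP}
J.~Desharnais, A.~Edalat, and P.~Panangaden.
Bisimulation for labelled Markov processes.
\emph{Inform. and Comput.}, 179:163--193, 2002.

\bibitem[DGJP04]{DGJP}
J.~Desharnais, V.~Gupta, R.~Jagadeesan, and P.~Panangaden.
Metrics for labelled Markov processes.
\emph{Theoret. Comput. Sci.}, 318:323--354, 2004.

\bibitem[Dob05]{Doberkat}
E.-E. Doberkat.
Semi-pullbacks for stochastic relations over analytic spaces.
\emph{Math. Structures Comput. Sci.}, 15:647--670, 2005.

\bibitem[Eda99]{Edalat}
A.~Edalat.
Semi-pullbacks and bisimulation in categories of Markov processes.
\emph{Math. Structures Comput. Sci.}, 9:523--543, 1999.

\bibitem[Eng89]{Engelking}
R.~Engelking.
\emph{General Topology}.
Heldermann, revised edition, 1989.

\bibitem[Fre03]{Fremlin}
D.~H. Fremlin.
\emph{Measure Theory}, volume~4: \emph{Topological Measure Spaces}.
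Torres Fremlin, 2003.

\bibitem[Fro70]{Frolik}
Z.~Frol\'{\i}k.
A measurable map with analytic domain and metrizable range is quotient.
\emph{Bull. Amer. Math. Soc.}, 76:1112--1117, 1970.

\bibitem[FMM19]{FMM}
R.~Furber, R.~Mardare, and M.~Mio.
Probabilistic logics based on Riesz spaces.
arXiv:1903.09463, 2019.

\bibitem[Kec95]{Kechris}
A.~S. Kechris.
\emph{Classical Descriptive Set Theory}.
Springer, 1995.

\bibitem[MRN53]{MRN}
E.~Marczewski and C.~Ryll-Nardzewski.
Remarks on the compactness and non direct products of measures.
\emph{Fund. Math.}, 40:165--170, 1953.

\bibitem[MST24]{MST}
M.~S. Moroni and P.~S\'anchez Terraf.
A classification of bisimilarities for general Markov decision processes.
arXiv:2401.09273, 2024.

\bibitem[PST21]{PST}
J.~Pachl and P.~S\'anchez Terraf.
Semipullbacks of labelled Markov processes.
\emph{Log. Methods Comput. Sci.}, 17(2), article~3, 2021. arXiv:1706.02801.

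\bibitem[ST11]{ST}
P.~S\'anchez Terraf.
Unprovability of the logical characterization of bisimulation.
\emph{Inform. and Comput.}, 209:1048--1056, 2011.

\end{thebibliography}

\end{document}
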